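\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,225mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\DR}{\widehat{\mathrm{DR}}}
\newcommand{\mm}{\mathfrak m}

\title{Twisted bi-symplectic structures beyond the Koszul case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Artin-Schelter regular algebras have a twisted bi-symplectic structure in the sense of Chen, Eshmatov, Eshmatov and Liu, who treated the Koszul case. All do in dimension different from two, and so do all those generated in degree one. In dimension two there is an obstruction, which we identify. We also construct a canonical Nakayama automorphism and an explicit twisted cyclic 2-form on the minimal model, and extend the existence theorem to ungraded twisted Calabi-Yau algebras of dimension at least three with locally finite Nakayama automorphism. Local finiteness cannot be dropped, but a homotopy version of the structure always exists.
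\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $A$ be a twisted Calabi-Yau algebra of dimension $n$. Thus $A$ is homologically smooth and
\[
\Ext^n_{A^e}(A,A\otimes A)\cong A_\sigma,\qquad \Ext^i_{A^e}(A,A\otimes A)=0\quad(i\ne n),
\]
where $A_\sigma$ is $A$ with its right action twisted by a Nakayama automorphism $\sigma$. The connected graded examples are the Artin-Schelter (AS) regular algebras \cite[Lemma 1.2]{RRZ}. Van den Bergh's duality \cite{VdB98} gives $\HH^\bullet(A)\cong\HH_{n-\bullet}(A,A_\sigma)$.

For Koszul AS-regular algebras, Chen, Eshmatov, Eshmatov and Liu \cite[Theorem 1.1]{CEEL} realized this duality as contraction with a \emph{twisted bi-symplectic structure}. This is a $\sigma$-invariant, closed, non-degenerate 2-form on a DG free resolution of $A$. The purpose of this paper is to find out how far their theorem extends.

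\subsection{}
When $\sigma$ is the identity, such structures go back to \cite{CBEG} and are well understood \cite{CE,Pridham,VdB15,Yeung}. In the twisted case, \cite{CEEL} obtains the form from the Frobenius pairing on the Koszul dual, and remarks that the method also covers $N$-Koszul algebras. This leaves out, for instance, the four-dimensional algebras of \cite{LPWZ07} with relations in two different degrees.

In general the Yoneda algebra has higher products, and $\sigma$ need not act linearly on the generators of the minimal model. Since $\sigma$ need not be semisimple either, one cannot obtain invariant forms by averaging. Our first theorem gives the complete answer for AS-regular algebras.

\begin{theorem}\label{thm:AS}
Let $A$ be an AS-regular algebra of dimension $n$, with augmentation ideal $\mm$ and graded Nakayama automorphism $\sigma$.
\begin{enumerate}
\item If $n\neq2$, then $(A,\sigma)$ has a twisted bi-symplectic structure.
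\item If $n=2$, then $(A,\sigma)$ has one if and only if $\sigma$ preserves a graded complement of $\mm^2$ in $\mm$. This fails for $k\langle x,y\rangle/(yx-xy-x^3)$.
\end{enumerate}
In particular, every AS-regular algebra generated in degree one has such a structure. Whenever a structure exists, there is one on a finitely generated resolution that is strictly closed for both differentials of the twisted Karoubi-de Rham complex.
\end{theorem}

The resolution in this theorem need not be minimal. On the minimal model there is always a \emph{cyclic} structure, for which invariance is required only modulo twisted commutators (Definition \ref{def:main}). It is given by a formula.

\begin{theorem}\label{thm:minimal}
Let $A$ be AS-regular of dimension $n\ge2$. Let $R=T(W\oplus kz)$ be its minimal model, where $z$ is the generator of top degree, and put $f=\partial z$.
\begin{enumerate}
\item There is a unique graded automorphism $\sigma$ of $R$ that fixes $z$ and for which all $\sigma$-twisted cyclic derivatives of $f$ vanish. It commutes with $\partial$ and lifts the Nakayama automorphism of $A$.
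\item The 2-form
\begin{equation}\label{eq:m}
m=t\,dz+dz\,t+\sum(-1)^{|a|}\,da\,dx\,b,\qquad t=d\mathbf 1,
\end{equation}
defines a strictly closed cyclic twisted bi-symplectic structure. The sum runs over all factorizations $axb$ of the terms of $f$ with $x$ a generator. Contraction with $m$ is an isomorphism of DG bimodules.
\item If the Nakayama automorphism of $A$ is semisimple, the generators can be chosen so that $\sigma$ is linear and $f$ is quadratic. Then $m/2$ is a twisted bi-symplectic structure with constant coefficients.
\end{enumerate}
\end{theorem}

For Koszul $A$ the element $f$ is already quadratic, and $m/2$ is the form of \cite{CEEL}. The idea that a non-degenerate element determines an automorphism appears in Zhang's work on dimension two \cite{Zhang}, and in the theory of twisted superpotentials of $N$-Koszul algebras \cite{DV,MS}. The closest precedent for (1) that we know is Tomonaga's twisted Ginzburg normal form \cite{Tomonaga}, which concerns dimension three. Part (3) is a twisted version of the Darboux argument in \cite{VdB15}.

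\subsection{}
We next drop the grading. An automorphism is \emph{locally finite} if every element lies in a finite dimensional stable subspace. We call it \emph{semisimple} if, in addition, it acts semisimply on these subspaces.

\begin{theorem}\label{thm:CY}
Let $A$ be a homologically smooth algebra and $\sigma\in\mathrm{Aut}\,A$.
\begin{enumerate}
\item $(A,\sigma)$ has a homotopy twisted bi-symplectic structure of degree $n$ if and only if $A$ is twisted Calabi-Yau of dimension $n$ with Nakayama automorphism $\sigma$. The homology classes of such structures then form a torsor under the units of the center of $A$.
\item Suppose these conditions hold. If $\sigma$ is semisimple, or if $\sigma$ is locally finite and $n\ge3$, then $(A,\sigma)$ has a twisted bi-symplectic structure.
\item There is a twisted Calabi-Yau algebra of dimension three that has no twisted bi-symplectic structure, for any choice of Nakayama automorphism.
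\end{enumerate}
\end{theorem}

So the statement of \cite{CEEL} is false for general twisted Calabi-Yau algebras, and neither local finiteness nor the bound $n\geq3$ can be deleted from the second alternative in (2). We do not give a criterion for the ungraded algebras not covered by (2).

In \S\ref{sec:calc} we set up the calculus of twisted forms. In \S\ref{sec:AS} we prove Theorem \ref{thm:minimal} and treat dimension two. In \S\ref{sec:CY} we prove Theorems \ref{thm:AS} and \ref{thm:CY}. In \S\ref{sec:rep} we record the consequence for derived representation schemes.

\begin{convention}
The field $k$ has characteristic zero. DG free algebras are non-negatively graded, with differential $\partial$ of degree $-1$; the non-existence statements refer to such resolutions. The internal grading of a connected graded algebra is called the \emph{weight}, and it produces no signs. A \emph{resolution of $(A,\sigma)$} is a DG free resolution $R\to A$ with a DG automorphism, also written $\sigma$, lifting that of $A$.
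\end{convention}

\section{Noncommutative differential calculus}\label{sec:calc}

Fix a resolution $R=T(V)$ of $(A,\sigma)$.

\subsection{Noncommutative differential forms}
We use the extended forms of \cite{GS,Yeung}, as does \cite{CEEL}. Put
\[
F=\widehat{\mathbf\Omega}^\bullet R=T(V\oplus U),\qquad U=dV\oplus kt,\qquad |dv|=|v|+1,\quad |t|=0 .
\]
The derivations $d,\partial$ and the automorphism $\sigma$ of $F$ are determined by
\[
d^2=0,\quad dt=\partial t=0,\quad \partial(da)=-d\partial a+ta-at\ \ (a\in R),\quad \sigma d=d\sigma,\quad\sigma t=t.
\]
Then $\partial^2=0$ and $\partial d+d\partial=[t,-]$. Let $F^p$ be spanned by the words with $p$ letters from $U$.

The bimodule $P=F^1$ is the cone of $\mathbf\Omega^1R\to R\otimes R$, so it is a semi-free resolution of $R$. So is $F^p=P^{\otimes_Rp}$ for each $p\ge1$. With $\bar R=R/k$ we have a $\sigma$-equivariant identification of graded spaces
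\begin{equation}\label{eq:tensor}
F^p=R\otimes(d\bar R\oplus tR)^{\otimes p}.
\end{equation}

For an $R$-bimodule $L$, let $L_\natural$ be its quotient by the relations
\begin{equation}\label{eq:rel}
ax=(-1)^{|a||x|}x\sigma(a),\qquad a\in R,\ x\in L.
\end{equation}
For $p\geq1$ put $M_p=(F^p)_\natural\cong U\otimes F^{p-1}$. Then $H_j(M_p)=\HH_j(A,A_\sigma)$. Define chain maps on $M_p$ by
\[
\tau(\theta c)=(-1)^{|\theta||c|}c\,\sigma(\theta)\quad(\theta\in P,\ c\in F^{p-1}),\qquad N=1+\tau+\dots+\tau^{p-1}.
\]
We have $\tau^p=\sigma$. The twisted Karoubi-de Rham complex of \cite{CEEL} has components
\[
\DR^p_\sigma R=M_p/(1-\tau)M_p .
\]

\subsection{Twisted cyclic forms}
If $\sigma$ is not semisimple, the invariants and coinvariants of $\tau$ can differ; compare \cite{HK}. We keep track of both through a twisted form of the $X$-complex of Cuntz and Quillen \cite{CQ}.

Let $\delta:F\to\mathbf\Omega^1F$ be the universal derivation, taken of degree zero. Let $X$ be the quotient of $\mathbf\Omega^1F$ by the relations \eqref{eq:rel}, now for all $a\in F$. Then $X=\delta(V\oplus U)\otimes F$, and for generators $u_i$ we have in $X$
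\begin{equation}\label{eq:cyc}
\delta(u_1\cdots u_r)=\sum_i\pm\,\delta u_i\cdot u_{i+1}\cdots u_r\,\sigma(u_1\cdots u_{i-1}),
\end{equation}
with Koszul signs. The coefficients of the $\delta u$ are the \emph{twisted cyclic derivatives}. The operators $\partial,d,\sigma$ act on $X=\bigoplus_pX^p$, where $p$ counts the letters from $U$. Define
\[
\beta:X\to F,\quad \beta(\delta a\cdot c)=ac-(-1)^{|a||c|}c\,\sigma(a),\qquad\quad \lambda:F\to X,\quad \lambda(c)=\delta t\cdot c .
\]
Up to sign, $\beta$ is induced by the inclusion $\mathbf\Omega^1F\subset F\otimes F$. The maps $\delta,\beta,\lambda$ commute with $\partial,d,\sigma$.

For $p\ge1$ let $Z^p=\ker\beta\cap X^p$. Let $Y^p=\delta V\otimes F^p$, which is the span of the $\delta a\cdot c$ with $a\in R$ and $c\in F^p$. Define $\pi:X^p\to M_p$ by $\pi(Y^p)=0$ and $\pi(\delta u\cdot c)=uc$ for $u\in U$. By the Leibniz rule, $\pi(\delta\theta\cdot c)=\theta c$ for all $\theta\in P$. Hence $\pi$ commutes with $\partial$ and $\sigma$, and it identifies $X^p/Y^p$ with $M_p$.

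\begin{lemma}\label{lem:X}
\begin{enumerate}
\item On $F$ we have $\beta\delta=1-\sigma$ and $\partial d+d\partial=\beta\lambda$. On $X$ we have $\delta\beta=1-\sigma$ and $\partial d+d\partial=\lambda\beta$.
\item For $p\geq1$ the sequence $0\to Y^p\xrightarrow{\beta}F^p\to M_p\to0$ is exact.
\item For $p\geq 1$ we have $\pi\delta=N$, and $\pi$ restricts to an isomorphism $Z^p\cong M_p^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identities on $F$ are immediate. With $\epsilon=(-1)^{|a||c|}$,
\[
\delta\beta(\delta a\cdot c)=\delta a\cdot c+\big(a\,\delta c-\epsilon\,\delta c\cdot\sigma(a)\big)-\epsilon\, c\,\delta\sigma(a)=(1-\sigma)(\delta a\cdot c).
\]
The operator $\partial d+d\partial$ on $X$ is induced by $[t,-]$. It therefore sends $\delta a\cdot c$ to
\[
\delta t\cdot ac-a\,\delta t\cdot c+(t\,\delta a\cdot c-\delta a\cdot ct)=\lambda\beta(\delta a\cdot c).
\]

(2) Tensor the exact sequence $0\to R\otimes V\otimes R\to R\otimes R\to R\to0$ over $R^e$ with the free bimodule $(F^p)_\sigma$.

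(3) The equality $\pi\delta=N$ follows from \eqref{eq:cyc}. The class of $\beta\xi$ in $M_p$ is $(1-\tau)\pi\xi$, so $\pi(Z^p)\subset M_p^\tau$. By (2), $Z^p\cap Y^p=0$. Also by (2), any lift to $X^p$ of an element of $M_p^\tau$ can be corrected by an element of $Y^p$ so as to lie in $Z^p$.
\end{proof}

Put $\nabla=\partial+d$. By Lemma \ref{lem:X}(1),
\[
\mathcal C=\prod_{p\ge2}(X^p\oplus F^p),\qquad \mathbb D(\xi,h)=(\nabla\xi+\lambda h,\,-\beta\xi-\nabla h)
\]
is a complex. Here $(\xi,h)$ has degree $j$ if $|\xi_p|=j+2p-4$ and $|h_p|=j+2p-3$ for all $p$. The cycles of $\mathcal C$ are the twisted 2-forms that are closed up to coherent homotopy.

\begin{theorem}\label{thm:closed}
The map $\mathcal C\to M_2$, $(\xi,h)\mapsto\pi\xi_2$, is a quasi-isomorphism. Hence $H_j(\mathcal C)\cong\HH_j(A,A_\sigma)$.
\end{theorem}

\begin{proof}
Consider the subcomplexes $G^p=Y^p\oplus F^p\oplus\prod_{q>p}(X^q\oplus F^q)$. Our map is a surjective chain map with kernel $G^2$. We have
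\[
G^p/G^{p+1}=(Y^p\oplus F^p)\oplus M_{p+1},
\]
with $M_{p+1}$ a subcomplex. The component $Y^p\oplus F^p\to M_{p+1}$ of the differential is
\[
(\delta v\cdot c,\ h)\longmapsto\pi\big(d(\delta v\cdot c)+\lambda h\big)=dv\,c+th .
\]
This is a bijection onto $M_{p+1}=(dV\oplus kt)\otimes F^p$, so $G^p/G^{p+1}$ is acyclic. Thus $G^2=\varprojlim G^2/G^p$ is the limit of a tower of surjections of acyclic complexes, and is acyclic.
\end{proof}

\subsection{Twisted bi-symplectic structure}
For a DG bimodule $L$, a cycle $m\in M_2$ defines a chain map
\begin{equation}\label{eq:cap}
-\cap m:\Hom_{R^e}(P,L)\to(L\otimes_RP)_\natural,\qquad \Theta\cap\theta_1\theta_2=\Theta(\theta_1)\otimes\theta_2.
\end{equation}
For $L=R\otimes R$ this is a bimodule map from the tangent complex $P^\vee=\Hom_{R^e}(P,R\otimes R)$ to the twisted cotangent complex $P_\sigma$. We call $m$ \emph{non-degenerate} if this map is a quasi-isomorphism.

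For a $\sigma$-invariant $\omega\in F^2$, the contraction of \cite[\S2.5]{CEEL} is $\iota_\Theta\omega=\Theta\cap N\omega$. We write the twist on the right, as in the proof of \cite[Lemma 2.3]{CEEL}. The contraction is a chain map exactly when $N\omega$ is a cycle, since $M_2$ embeds in $\Hom_{R^e}(P^\vee,P_\sigma)$.

\begin{lemma}\label{lem:dual}
Let $A$ be homologically smooth. A cycle $m\in M_2$ of degree $n$ is non-degenerate if and only if its class in $\HH_n(A,A_\sigma)$ defines an isomorphism of degree $n$ from $\mathrm{RHom}_{A^e}(A,A\otimes A)$ to $A_\sigma$. In that case \eqref{eq:cap} is a quasi-isomorphism for every $L$.
\end{lemma}

\begin{proof}
By smoothness, $P$ is a homotopy retract of a finitely generated semi-free bimodule. Hence so is $P^\vee$, and the natural maps
\[
M_2=P\otimes_{R^e}P_\sigma\to\Hom_{R^e}(P^\vee,P_\sigma),\qquad P^\vee\otimes_{R^e}L\to\Hom_{R^e}(P,L)
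\]
are quasi-isomorphisms. The first gives the first assertion. If $m$ is non-degenerate, then $P^\vee\to P_\sigma$ is a homotopy equivalence, and tensoring it with $L$ gives the second.
\end{proof}

We call such classes \emph{fundamental}. For a twisted Calabi-Yau algebra we have
\begin{equation}\label{eq:HH}
\HH_n(A,A_\sigma)\cong\Hom_{A^e}(A_\sigma,A_\sigma),\qquad\HH_j(A,A_\sigma)=0\quad(j>n).
\end{equation}

\begin{definition}[{\cite[Definition 2.4]{CEEL}}]\label{def:CEEL}
A \emph{twisted bi-symplectic structure} of degree $n$ is a twisted symmetric, $\sigma$-invariant form $\omega\in F^2$ of degree $n$ such that:
\begin{enumerate}
\item there are forms $\omega_2=\omega,\omega_3,\dots$ with $\partial\omega_2=0$ and $d\omega_p+\partial\omega_{p+1}=0$ in $\DR^\bullet_\sigma R$;
\item $N\omega$ is a non-degenerate cycle.
\end{enumerate}
We say that $(A,\sigma)$ has such a structure if one of its resolutions does.
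\end{definition}

We take twisted symmetry to mean $\tau\omega=\omega$ in $M_2$. Our non-existence proofs use neither this symmetry nor condition (1).

\begin{definition}\label{def:main}
A \emph{homotopy twisted bi-symplectic structure} of degree $n$ is a cycle $(\xi,h)\in\mathcal C$ of degree $n$ with $\pi\xi_2$ non-degenerate. It is called:
\begin{enumerate}
\item \emph{cyclic} if $h=0$, so that $\xi_p\in Z^p$, $\partial\xi_2=0$ and $d\xi_p+\partial\xi_{p+1}=0$;
\item \emph{strictly closed} if it is cyclic and $\xi_p=0$ for $p>2$;
\item \emph{invariant} if it is cyclic and each $\xi_p$ equals $\delta\omega_p$ for a $\sigma$-invariant $\omega_p\in F^p$ whose class in $M_p$ is fixed by $\tau$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compare}
For an invariant structure, $\omega_2$ is a twisted bi-symplectic structure. If the structure is also strictly closed, then $\partial\omega_2=d\omega_2=0$ in $\DR^\bullet_\sigma R$.
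\end{lemma}

\begin{proof}
We have $N\omega_2=\pi\xi_2$. If $c\in F^p$ and $\delta c=0$, then $Nc=0$, so $pc=0$ in $\DR^p_\sigma R$. Apply this to $\partial\omega_2$ and $d\omega_p+\partial\omega_{p+1}$, and in the strictly closed case to $d\omega_2$.
\end{proof}

All the structures in the sense of Definition \ref{def:CEEL} that we construct come from invariant ones. Thus they are closed in the complex $Z^\bullet$ of $\tau$-invariants as well as in the quotient $\DR^\bullet_\sigma R$.

\section{AS-regular algebras}\label{sec:AS}

Let $A$ be AS-regular of dimension $n\ge2$. As in \cite{CEEL}, this means that $A$ is connected graded of global dimension $n$, and that $\Ext^\bullet_A(k,A)$ is one-dimensional and concentrated in degree $n$. We impose no condition on growth or on the weights of the generators.

\subsection{Frobenius algebras and the Nakayama automorphism}
The minimal model $R=T(V)$ of $A$ is weight graded, with $V_i=\mathrm{Tor}^A_{i+1}(k,k)$. Its differential takes values in words of length at least two, and the quadratic part is dual to the Yoneda product.

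By \cite[Corollary D]{LPWZ08}, the Yoneda algebra of an AS-regular algebra is Frobenius. Therefore $V=W\oplus kz$, where $|z|=n-1$ and $W$ is finite dimensional and concentrated in degrees $0,\dots,n-2$. Moreover, in a bihomogeneous basis $\{x_i\}$ of $W$,
\[
f=\partial z=f_2+f_3+\cdots\in T(W),\qquad f_r\in W^{\otimes r},\qquad f_2=\sum g_{ij}x_ix_j,
\]
with $(g_{ij})$ invertible. Let $\ell$ be the weight of $z$. For degree reasons, $T(W)$ is a DG subalgebra of $R$. Automorphisms of $R$ in this section preserve degree and weight, so they preserve $T(W)$.

\begin{proposition}\label{prop:sigma}
There is a unique automorphism $\sigma$ of $R$ with $\sigma z=z$ and $\delta f=0$ in $X$. It fixes $f$ and commutes with $\partial$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:cyc} makes sense for any endomorphism $\sigma$ of $T(W)$. The coefficient of $\delta x_i$ in $\delta f$ is
\begin{equation}\label{eq:rec}
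\sum_jg_{ij}x_j+(-1)^{|x_i|(n-2-|x_i|)}\sum_jg_{ji}\,\sigma(x_j)+\Psi_i ,
\end{equation}
where $\Psi_i$ is a combination of products of at least two factors $x_l$ or $\sigma(x_l)$. The $x_j$ in the two sums have weight $\ell-\mathrm{wt}(x_i)$, and the factors in $\Psi_i$ have smaller weight. Since $(g_{ij})$ is invertible, the vanishing of \eqref{eq:rec} for all $i$ determines the $\sigma(x_j)$ uniquely, by induction on weight. The linear part of the solution is invertible, so $\sigma$ is an automorphism. Also $(1-\sigma)f=\beta\delta f=0$.

The same recursion proves uniqueness over $\Lambda=k[\varepsilon]/(\varepsilon^2)$, where $\varepsilon$ has degree $1$ and weight $0$. The $\Lambda$-algebra automorphism $\phi=1+\varepsilon\partial$ of $\Lambda\otimes T(W)$ fixes $f$, since $\partial f=0$. The equation $\delta f=0$ says that the universal differential of $f$ is a sum of $\sigma$-twisted commutators. Applying $\phi$, we see that it is also a sum of $\phi\sigma\phi^{-1}$-twisted commutators. By uniqueness $\phi\sigma\phi^{-1}=\sigma$, that is, $\partial\sigma=\sigma\partial$ on $T(W)$. Finally, $\sigma\partial z=f=\partial\sigma z$.
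\end{proof}

\subsection{The twisted bi-symplectic structure}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(1) and (2)]
Take $\sigma$ from Proposition \ref{prop:sigma}. With the summation of \eqref{eq:m}, we have $df=\sum(-1)^{|a|}a\,dx\,b$. Set
\[
\eta_0=\sum(-1)^{|a|}\,\delta a\cdot dx\,b\in Y^1,\qquad\eta=\eta_0+\delta(tz),\qquad\xi=d\eta .
\]
Then
\[
\beta\eta_0=df-\sum(-1)^{|a|(|x|+|b|)}dx\,b\,\sigma(a).
\]
The last sum is $\delta f$ with each $\delta x$ replaced by $dx$, so it vanishes. Since $\beta\delta(tz)=(1-\sigma)(tz)=0$, we obtain
\[
\beta\eta=\beta\eta_0=df .
\]
Therefore $\beta\xi=0$, and clearly $d\xi=0$.

Next, $\beta\partial\eta_0=\partial df=tf-ft=-\beta(\delta f\cdot t)$, because $\sigma f=f$. Both $\partial\eta_0$ and $\delta f\cdot t$ lie in $Y^1$, where $\beta$ is injective. Hence $\partial\eta_0=-\delta f\cdot t$. As $\partial\delta(tz)=\delta(tf)=\delta t\cdot f+\delta f\cdot t$, we get $\partial\eta=\lambda f$. Thus
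\[
\partial\xi=\lambda\beta\eta-d\partial\eta=\lambda df-d\lambda f=0 .
\]
So $(\xi,0)$ is a cycle of degree $n$ in $\mathcal C$. Moreover,
\[
\pi\xi=N(t\,dz)+\sum(-1)^{|a|}da\,dx\,b=m.
\]

Contraction with $m$ is a weight-homogeneous map between free bimodules of finite rank. Modulo the augmentation ideal it is contraction with
\begin{equation}\label{eq:const}
m_0=t\,dz+dz\,t+\sum(-1)^{|x_i|}g_{ij}\,dx_i\,dx_j\in U\otimes U,
\end{equation}
which is a non-degenerate tensor. By the graded Nakayama lemma, contraction with $m$ is an isomorphism. Lemma \ref{lem:dual} now shows that $\sigma$ induces a Nakayama automorphism of $A$.

Finally, $A$ has only one graded Nakayama automorphism. Indeed, any two are intertwined by a unit, and hence by its weight zero component, which is a nonzero scalar.
\end{proof}

\begin{remark}
No division by an integer was used. Thus Theorem \ref{thm:minimal}(1) and (2) hold over any field.
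\end{remark}

\subsection{The Darboux form}

\begin{lemma}\label{lem:darboux}
Suppose that the automorphism $\sigma$ of Proposition \ref{prop:sigma} preserves $W$. Then $W$ can be changed so that $\sigma W=W$ and $f=f_2$. In these generators, $\omega=m_0/2$ defines a strictly closed invariant structure.
\end{lemma}

\begin{proof}
On $W^{\otimes r}$ define $\tau(xc)=(-1)^{|x||c|}c\,\sigma(x)$ and $N=1+\dots+\tau^{r-1}$. Since $\sigma$ is linear, $\delta f=0$ means that $Nf_r=0$ for every $r$. In particular $\tau f_2=-f_2$ and $\sigma f_2=f_2$.

Let $r\geq3$ be least with $f_r\ne0$. On $\ker N$ we have $\sigma=\tau^r=1$, and $1-\tau$ is invertible there because the characteristic is zero. So $f_r=(1-\tau)\chi$ with $\sigma\chi=\chi$. By non-degeneracy of $f_2$, there is a unique linear map $c:W\to W^{\otimes(r-1)}$ with $\chi=(1\otimes c)f_2$. It preserves degree and weight, and by uniqueness it commutes with $\sigma$. Now $\tau\chi=(c\otimes1)\tau f_2=-(c\otimes1)f_2$, so
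\[
f_r=(1\otimes c+c\otimes1)f_2 .
\]
In the generators $x_i'=x_i+c(x_i)$, the automorphism $\sigma$ is still linear, and $f$ equals $\sum g_{ij}x'_ix'_j$ plus words of length greater than $r$. Since words of weight $\ell$ have length at most $\ell$, finitely many such steps make $f$ quadratic.

Then $m=m_0$, and $\omega=m_0/2$ is $\sigma$-invariant as an element of $F^2$. Its class in $M_2$ is fixed by $\tau$. We have $\delta\omega\in Z^2$ and $\pi\delta\omega=N\omega=m$, so $\delta\omega=\xi$ by Lemma \ref{lem:X}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(3)]
The weight components of $R$ are finite dimensional, so $\sigma$ has a semisimple part $\sigma_s$. It is a DG automorphism fixing $z$, and it also lifts the Nakayama automorphism of $A$.

For the resolution $(R,\sigma)$, the element $dz$ is a cycle of $M_1$, because $\delta f=0$ and $\sigma z=z$. Hence $dz$ lies in the image of
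\[
\HH_n(A,A_\sigma)\to\HH_n(A,k)=k\,dz .
\]
This map does not depend on the lift of the automorphism. From now on we form $M_1$, $R_\natural$ and $X$ using $\sigma_s$. We obtain a cycle $\alpha\in M_1=U\otimes R$ of degree $n$ and weight $\ell$ with constant term $dz$.

Let $e:P\to R$ be the bimodule map of degree $-1$ given by $e(t)=0$ and $e(da)=\mathrm{wt}(a)\,a$. It anticommutes with $\partial$ and induces a map $M_1\to R_\natural=R/\beta X^0$. The cycle $e(\alpha)/\ell$ is represented by an element $z'$ congruent to $z$ modulo decomposables, with $\partial z'=\beta\chi$ for some $\chi\in X^0$.

Replace $z'$ and $\chi$ by their $\sigma_s$-invariant components. This preserves both properties, and now
\[
\delta\partial z'=\delta\beta\chi=(1-\sigma_s)\chi=0.
\]
Take $z'$ as the new top generator. By uniqueness, the automorphism attached to it by Proposition \ref{prop:sigma} is $\sigma_s$. By semisimplicity we may choose $W$ to be $\sigma_s$-stable. Lemmas \ref{lem:darboux} and \ref{lem:compare} finish the proof.
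\end{proof}

\subsection{Dimension two}
For any resolution, a derivation $D:A\to L$ into an $A$-bimodule defines a cocycle $\Theta_D\in\Hom_{R^e}(P,L)$. It is given by $\Theta_D(t)=0$ and $\Theta_D(da)=D(\bar a)$, where $\bar a$ is the image of $a$ in $A$. It represents the class of $D$ in $\HH^1(A,L)$.

\begin{proposition}\label{prop:two}
Let $n=2$. Then $(A,\sigma)$ has a twisted bi-symplectic structure if and only if $\sigma$ preserves a graded complement of $\mm^2$ in $\mm$.
\end{proposition}

\begin{proof}
Suppose that such a complement exists, and take it as $W$. The map $T(W)\to A$ is bijective in weights below $\ell$, and these include the weights of $W$. So the lift in Proposition \ref{prop:sigma} preserves $W$, and Lemma \ref{lem:darboux} applies.

Conversely, let $\omega$ be a structure on an arbitrary resolution $R$. Put $E=\mm/\mm^2$, and let $\epsilon:R\to A\to k$ be the augmentation. Identify $A/k$ with $\mm$. By \eqref{eq:tensor}, there is an equivariant map $F^2\to\mm\otimes\mm$ that kills the summands containing $t$ and sends
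\[
a\,db\,db'\longmapsto\epsilon(a)\,\bar b\otimes\bar b' .
\]
Let $c$ be the image of $\omega$, and put $c'=c+\tau c$, where $\tau(u\otimes v)=-v\otimes\sigma(u)$. The tensor $c'$ is $\sigma$-invariant.

The composite $F^2\to E\otimes E$ factors through $M_2$ and commutes with $\tau$. It therefore sends $N\omega$ to the image $\bar c'$ of $c'$. Now apply Lemma \ref{lem:dual} with $L=k$. The cocycles $\Theta_D$ identify $\HH^1(A,k)$ with $E^*$, and $da\mapsto\bar a$ identifies $H_1(k\otimes_RP\otimes_Rk)$ with $E$. Under these identifications, $-\cap N\omega$ is contraction with $\bar c'$. Hence $\bar c'$ is non-degenerate.

The image of $c'$ in $\mm\otimes E$ is thus an equivariant map $E^*\to\mm$ whose composite with $\mm\to E$ is bijective. So $\mm\to E$ has an equivariant section. The weight-preserving component of this section is again an equivariant section, and its image is the required complement.
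\end{proof}

\begin{example}\label{ex:two}
Let $A=k\langle x,y\rangle/(f)$, where $f=yx-xy-x^3$ and $x,y$ have weights $1,2$. This is a graded Ore extension of $k[x]$, so it is an AS-regular domain of dimension two. We compute
\[
\delta f=\delta y\cdot\big(x-\sigma(x)\big)+\delta x\cdot\big(\sigma(y)-y-x^2-x\sigma(x)-\sigma(x)^2\big).
\]
Hence $\sigma(x)=x$ and $\sigma(y)=y+3x^2$. The units of $A$ are scalars, so there is no other Nakayama automorphism. No line $k(y+\mu x^2)$ is $\sigma$-stable. By Proposition \ref{prop:two}, $A$ has no twisted bi-symplectic structure on any resolution. It does have the cyclic structure
\[
m=t\,dz+dz\,t+dy\,dx-dx\,dy-dx\,dx\,x-d(x^2)\,dx .
\]
\end{example}

\section{Twisted Calabi-Yau algebras}\label{sec:CY}

In higher dimensions the obstruction to invariance can be removed by adding contractible pairs of generators to the resolution.

\subsection{Divisible resolutions}
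Every pair $(A,\sigma)$ has a resolution. Take $V_0=A$ and $V_1=\ker(T(V_0)\to A)$, and for $j\geq1$ let $V_{j+1}$ be a copy of the space of $j$-cycles of $T(V_{\le j})$. If $\sigma$ is locally finite or semisimple on $A$, then it is so on this resolution.

Locally finite actions are the same as torsion modules over the principal ideal domain $\Gamma=k[\sigma^{\pm1}]$. We call a resolution \emph{divisible} if $\sigma$ is locally finite on it and $R_j$ is a divisible $\Gamma$-module for every $j\ge1$.

\begin{lemma}\label{lem:div}
Let $R$ be a resolution on which $\sigma$ is locally finite. Then $R$ embeds equivariantly in a divisible resolution $R^\infty=R*T(Q\oplus\partial Q)$. Every finite subset of $R^\infty$ lies in a $\sigma$-stable resolution $R*T(Q'\oplus\partial Q')$ with $Q'\subset Q$ finite dimensional.
\end{lemma}

\begin{proof}
For each $j\ge1$, embed $R_j$ in a divisible torsion module $I_j$, and choose a vector space complement: $I_j=R_j\oplus Q^{(1)}_j$. Put
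\[
R^{(1)}=R*T(Q^{(1)}\oplus\partial Q^{(1)}).
\]
This is non-negatively graded. The inclusion of $R$ is a quasi-isomorphism, because the complex $Q^{(1)}\oplus\partial Q^{(1)}$ is contractible. Send the new generators to zero in $A$.

Let $\sigma$ act on $I_j\subset R^{(1)}_j$ by the given module structure, and set $\sigma(\partial q)=\partial\sigma(q)$. This defines a DG automorphism lifting that of $A$, whose inverse is defined in the same way. It is locally finite, since $R^{(1)}$ is generated by $R$, the $I_j$ and the $\partial I_j$.

Iterate the construction, starting from $R^{(0)}=R$, and let $R^\infty$ be the union. For $j\geq1$, each $R^{(i)}_j$ lies in a divisible submodule of $R^{(i+1)}_j$. So $R^\infty$ is divisible.

Now take a finite subset of $R^{(i)}$. It involves only a finite dimensional graded subspace of $Q^{(i)}$ and its boundary. Enlarge this to a finite dimensional graded subspace $Q'^{(i)}$ that is $\sigma$-stable modulo $R^{(i-1)}$. Only finitely many elements of $R^{(i-1)}$ are then needed to express the given subset and $\sigma^{\pm1}Q'^{(i)}$. Descending induction on $i$ gives $Q'$.
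\end{proof}

\begin{lemma}\label{lem:lift}
Let $p\ge1$.
\begin{enumerate}
\item If $R$ is divisible, then $1-\sigma$ is surjective on $F^p$ and on $Y^p$ in each degree $j>p$.
\item Suppose that $R$ is divisible and $j>p$, or that $\sigma$ is semisimple on $R$. Then each $\xi\in Z^p$ of degree $j$ equals $\delta\omega$ for a $\sigma$-invariant $\omega\in F^p$ whose class in $M_p$ is fixed by $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I$ be a divisible $\Gamma$-module and $K$ a finite dimensional one. The cokernel of $1-\sigma$ on $I\otimes K=\Hom_k(K^*,I)$ is $\Ext^1_\Gamma(K^*,I)=0$. Taking unions, $1-\sigma$ is surjective on $I\otimes K$ for every locally finite $K$.

By \eqref{eq:tensor}, the degree $j$ part of $F^p$ is a quotient of a direct sum of modules $R_{j_1}\otimes\dots\otimes R_{j_r}$ with $j_1+\dots+j_r\geq j-p>0$. The same holds for $Y^p$, which is a quotient of $R\otimes F^p$. Each such module has a divisible factor, and (1) follows.

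(2) The element $\pi\xi$ is fixed by $\tau$, and hence by $\sigma$. In the exact sequence of Lemma \ref{lem:X}(2), invariants of $M_p$ of degree $j$ lift to invariants of $F^p$. This follows from (1) in the first case and from semisimplicity in the second. Let $\omega$ be an invariant lift of $\pi\xi/p$. Then $\delta\omega\in Z^p$ and $\pi\delta\omega=N\omega=\pi\xi$, so $\delta\omega=\xi$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:AS}]
If $n=0$, then $A=k$, and we take $\omega=t^2/2$. If $n=1$, then $A=k[x]$, and we take $\omega=(t\,dx+dx\,t)/2$. In both cases $R=A$ and $\sigma=1$. The case $n=2$ follows from Proposition \ref{prop:two}, Lemma \ref{lem:darboux} and Example \ref{ex:two}. If $A$ is generated in weight one, its weight one part is a $\sigma$-stable complement of $\mm^2$.

Let $n\geq3$. Theorem \ref{thm:minimal} gives a strictly closed cyclic structure $\xi$ on the minimal model $R$, on which $\sigma$ is locally finite. The degree of $\xi$ is $n>2$. By Lemma \ref{lem:lift}, its image over $R^\infty$ is $\delta\omega$, with $\omega$ invariant and twisted symmetric.

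By Lemma \ref{lem:div}, $\omega$ is defined over a finitely generated resolution $R'$ with $R\subset R'\subset R^\infty$. The generators of $R'$ are part of a set of free generators of $R^\infty$. Hence $X$ and $M_2$ for $R'$ embed in the corresponding spaces for $R^\infty$. So $\delta\omega=\xi$ and $\tau\omega=\omega$ already hold over $R'$. The class of $\pi\xi$ is still fundamental, so $\pi\xi$ is non-degenerate by Lemma \ref{lem:dual}. Now apply Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}(1) and (2)]
By Theorem \ref{thm:closed} and Lemma \ref{lem:dual}, on any resolution the homology classes of homotopy structures correspond bijectively to fundamental classes. These exist exactly when $A$ is twisted Calabi-Yau of dimension $n$ with Nakayama automorphism $\sigma$. By \eqref{eq:HH}, they then correspond to the bimodule automorphisms of $A_\sigma$, that is, to the central units. This proves (1).

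Suppose that $\sigma$ is locally finite and $n\ge3$. Choose a divisible resolution and a homotopy structure $(\xi,h)$ on it. The degree of $h_p$ is $n+2p-3>p$. So Lemma \ref{lem:lift}(1) gives $g_p\in F^p$ with
\[
h_p=(1-\sigma)g_p=\beta\delta g_p .
\]
Adding the boundary $\mathbb D(\delta g,0)=(\nabla\delta g,-h)$ makes the structure cyclic. Its components have degrees $n+2p-4>p$, so it is invariant by Lemma \ref{lem:lift}(2).

Suppose instead that $\sigma$ is semisimple, and choose a resolution on which it remains so. We use a vanishing argument as in \cite{dTVdB}. Since $\tau^p=\sigma$, the operator $\tau$ is semisimple on $M_p$. Therefore $H_j(Z^p,\partial)=H_j(M_p)^\tau$, which vanishes for $j>n$ by \eqref{eq:HH}.

For a cycle of $\mathcal C$ we have $\beta\xi_2=-\partial h_2$, so $(1-\tau)\pi\xi_2$ is a boundary. By Theorem \ref{thm:closed}, $\tau$ acts trivially on $H_n(M_2)$. Hence a fundamental class is represented by a cycle $\xi_2\in Z^2$.

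Assume that $\xi_2,\dots,\xi_p$ have been constructed. The operators $d$ and $\partial$ anticommute on $Z^\bullet$, so $d\xi_p$ is a $\partial$-cycle of $Z^{p+1}$. Its degree is $n+2p-3>n$, so it equals $-\partial\xi_{p+1}$ for some $\xi_{p+1}\in Z^{p+1}$. This produces a cyclic structure, which is invariant by Lemma \ref{lem:lift}(2). In both cases Lemma \ref{lem:compare} completes the proof.
\end{proof}

\begin{remark}
On a divisible resolution, $\DR^p_\sigma R$ vanishes in degrees above $p$, so closedness in that complex alone would say little. This is why we prove closedness in $Z^\bullet$, which retains the fundamental class.
\end{remark}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{thm:CY}(3)]
Let $B=k[x^{\pm1},y^{\pm1}]$, which is Calabi-Yau of dimension two. Define an automorphism of $B$ by $\varphi(x)=x^2y$ and $\varphi(y)=xy$, and let $A=B[w;\varphi]$.

By \cite[Theorem 0.2]{LWW}, this Ore extension is twisted Calabi-Yau of dimension three. It has a Nakayama automorphism $\nu$ with $\nu|_B=\varphi^{-1}$ and $\nu(w)=uw+b$, where $u,b\in B$ and $u$ is a unit. Applying $\nu$ to $wa=\varphi(a)w$ gives $b\varphi^{-1}(a)=ab$ for all $a\in B$, so $b=0$. Thus $\nu$ induces $\varphi^{-1}$ on $A/(w)=B$. So does every Nakayama automorphism $\sigma$, since it differs from $\nu$ by an inner automorphism and $B$ is commutative.

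The map $\varphi$ permutes the monomials of $B$, and all orbits other than $\{1\}$ are infinite. Hence the only locally finite vectors of $B$ are the constants.

Suppose that $\omega$ is a twisted bi-symplectic structure on some resolution $R$. For an invariant tensor, the smallest subspaces of the factors that support it are finite dimensional and $\sigma$-stable. By \eqref{eq:tensor}, $\omega$ is therefore a combination of words in $t$, $a$ and $da$, where $a$ runs over locally finite elements of $R$. Such elements map to constants in $B$.

Let $D:A\to B$ be the projection followed by $x\,\partial/\partial x$. The cocycle $\Theta_D$ kills $t$ and all these $da$, so $\Theta_D\cap N\omega=0$. By Lemma \ref{lem:dual} with $L=B$, the derivation $D$ is inner. But inner derivations $A\to B$ vanish, whereas $D(x)=x$. This is a contradiction.
\end{proof}

\section{Derived representation schemes}\label{sec:rep}

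Let $R_r$ be the DG commutative algebra representing the $r$-dimensional representations of $R$ \cite{BKR}, and put $L=\mathrm{End}(k^r)\otimes R_r$. Van den Bergh's functor is $-\otimes_{R^e}L$. As in \cite[\S\S4--5]{CEEL}, the tangent and twisted cotangent complexes of the derived moduli stack of representations are modelled, up to shift, by the $\mathrm{GL}_r$-equivariant DG $R_r$-modules
\[
\mathbb T=\Hom_{R^e}(P,L),\qquad\mathbb L_\sigma=P_\sigma\otimes_{R^e}L=(L\otimes_RP)_\natural .
\]
The duality underlying \cite[Theorem 1.2]{CEEL} now holds without the Koszul hypothesis.

\begin{corollary}
For every twisted Calabi-Yau algebra of dimension $n$, each of the structures constructed above induces an equivariant quasi-isomorphism $\mathbb T\to\mathbb L_\sigma$ of degree $n$. For an AS-regular algebra of dimension at least two, the form \eqref{eq:m} on the minimal model induces an isomorphism.
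\end{corollary}

\begin{proof}
The map \eqref{eq:cap} is natural in $L$, so it is $R_r$-linear and equivariant. It is a quasi-isomorphism by Lemma \ref{lem:dual}. On the minimal model it is obtained by tensoring the isomorphism of Theorem \ref{thm:minimal}(2) with $L$.
\end{proof}

\end{document}
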